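\documentclass{amsart}
\usepackage{mathtools, mathrsfs, amssymb, enumerate, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cB{\mathscr{B}} \newcommand\cD{\mathscr{D}}
\newcommand\cG{\mathscr{G}} \newcommand\cH{\mathscr{H}}
\newcommand\cN{\mathscr{N}} \newcommand\cO{\mathscr{O}}
\newcommand\cP{\mathscr{P}} \newcommand\cR{\mathscr{R}}
\newcommand\cU{\mathscr{U}} \newcommand\cV{\mathscr{V}}
\newcommand\cW{\mathscr{W}} \newcommand\cX{\mathscr{X}}
\newcommand\CC{\mathbb{C}} \newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
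\newcommand\GL{\mathrm{GL}}
\newcommand\mmu{\boldsymbol{\mu}}
\newcommand\HH{\operatorname{H}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\uaut{\mathop{\underline{\mathrm{Aut}}}\nolimits}

\begin{document}

\title[Neutral representations and abelian Sylow subgroups]{Neutral representations\\ of finite groups with abelian Sylow subgroups\\ and fields of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation $V$ of a finite group scheme $G$ is \emph{neutral} if every gerbe carrying a twisted form of $V$ has a rational point. Bresciani, Vistoli and Yang gave sufficient conditions for this when $G$ is diagonalizable. We give a necessary and sufficient condition, in every dimension and characteristic, for all finite groups with abelian Sylow subgroups and for their linearly reductive analogues. It comes from an exact determination, valid for every finite group, of the largest period of a twisted form of $V$.

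We also remove the hypothesis that $G$ be cyclic from their numerical criterion, and from its applications to curves and pointed varieties. For nonabelian groups of order $p^{3}$, we show that deciding neutrality includes Albert's cyclicity problem over fields containing $\QQ(\mmu_{p})$.
\end{abstract}

\maketitle

\section{Introduction}

An old question asks whether a variety with finite automorphism group has a model over its field of moduli. In the approach of Bresciani and Vistoli \cite{BV}, the twisted forms of the variety make up a gerbe over that field, and a model exists exactly when the gerbe has a rational point. This gerbe carries natural vector bundles, coming for instance from cohomology, which are twisted forms of representations of the automorphism group. Bresciani, Vistoli and Yang \cite{BVY} call a representation $V$ of $G$ \emph{neutral} if the presence of a twisted form of $V$ forces a gerbe to have a rational point.

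Their main results \cite[Theorems 6.4 and 6.5]{BVY} assume that $G$ is diagonalizable, and give sufficient conditions for a prime not to divide the index of such a gerbe. Bresciani and Yang then classified the faithful neutral representations of dimension at most $3$ in characteristic $0$. They also found another sufficient condition, for abelian groups acting with one-dimensional eigenspaces \cite[Theorems 1.4--1.6]{BY}.

Here we give a condition that is both necessary and sufficient, with no bound on the dimension, and for groups that need not be abelian, or even solvable. From the characters of $G$ one builds a canonical torus $T$ and a homomorphism $\tau\colon G \to T$. For faithful representations in characteristic $0$ the result reads as follows.

\begin{theorem}\label{intro-main}
Let $G \subseteq \GL(V)$ be a finite group with abelian Sylow subgroups, where $V$ is a vector space over $L = \QQ(\mmu_{|G|})$. Let $N$ be the normalizer of $G$ in the group of semilinear bijections of $V$. Then $V$ is neutral if and only if $\tau$ extends to a crossed homomorphism $N \to T(L)$ that is algebraic on the centralizer of $G$ in $\GL(V)$. There is an algorithm that decides this condition.
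\end{theorem}

The general statements are Theorem~\ref{criterion} and Proposition~\ref{algorithm}. The criterion covers unfaithful representations, modular representations and linearly reductive group schemes. It follows from a quantitative result with no hypothesis on Sylow subgroups, Theorem~\ref{period}: the least $m$ for which $\tau^{m}$ extends is \emph{exactly} the largest period of the abelianization of a twisted form. For diagonalizable groups this gives the optimal bound on the period (Corollary~\ref{diagonalizable}). For dihedral groups of twice odd order it gives a closed answer, which depends on the characteristic (Corollary~\ref{frobenius}).

Our methods also give a test that can be read from a character table. It is proved in \cite[Corollary 6.10]{BVY} for cyclic groups.

\begin{theorem}\label{intro-easy}
Let $V$ be a representation of an arbitrary finite group $G$. Assume that $\dim V - \dim V^{Q}$ is prime to $|Q|$ for every subgroup $Q \subseteq G$ whose order is a prime different from the characteristic. Then $V$ is neutral.
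\end{theorem}

\begin{corollary}
Let $X$ be a smooth projective curve of genus at least $2$. Assume that $g(X) - g(X/Q)$ is prime to $|Q|$ for every subgroup $Q \subseteq \aut X$ whose order is a prime different from the characteristic. Then $X$ has a model over its field of moduli.
\end{corollary}

These are contained in Theorems~\ref{easy} and~\ref{curves}.

We do not classify the neutral representations of all finite groups. When a Sylow subgroup is nonabelian, the condition of Theorem~\ref{intro-main} remains necessary, but it may fail to be sufficient. Moreover, the Heisenberg group of order $p^{3}$ has a representation that is neutral if and only if all central simple algebras of degree $p$ over extensions of $\QQ(\mmu_{p})$ are cyclic. As far as we know, this question is open for $p \geq 7$.

Several of our tools come from earlier work. Flasque resolutions, and the extension property of torsors under flasque tori, are due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. The study of a generic class of degree two through divisors on a linear representation follows Merkurjev and Scavia \cite{MS}, who treat the negligible cohomology of finite groups over fields with enough roots of unity. Generic points of rigidified gerbes are used by Yang \cite{Yang}, and the factorization of faithful twisted forms through a normalizer is \cite[Theorem 1.7]{BY}. Bresciani proved that an \'etale gerbe with abelian Sylow subgroups is neutral when its index is $1$ \cite[Corollary A.6]{plane}. Using a complement theorem of Shemetkov \cite{Shemetkov, Sambale}, we sharpen this by showing that only the abelianization matters.

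\subsection*{Contents of the paper}
Section~\ref{setup} fixes the notation and defines the period of a nonabelian gerbe. Sections~\ref{torus} and~\ref{normalizer} construct $T$ and $N$. We state the main theorems and their corollaries in Section~\ref{main}, and prove the theorems in Section~\ref{proofs}. Section~\ref{limits} is about Heisenberg groups, and Section~\ref{applications} gives the applications to fields of moduli.

\section{General setup, and periods of gerbes}\label{setup}

Throughout, $K$ is an algebraically closed field of characteristic $\ell \geq 0$, with prime field $k_{0}$. If $\ell = 0$, an $\ell$-group is a trivial group. We let $G$ be either a finite group of any order, or a finite linearly reductive group scheme over $K$. We fix a finite-dimensional representation $\rho\colon G \to \GL(V)$ over $K$.

A \emph{form of $\cB G$} is a finite gerbe $\cG$ over a field $F$ that becomes equivalent to $\cB G$ over a common extension of $F$ and $K$. A \emph{$V$-form} is such a gerbe together with a vector bundle $\cV$ that corresponds to $V$ under such an equivalence. The gerbe is \emph{neutral} if $\cG(F) \neq \emptyset$. Its \emph{index} is the greatest common divisor of the degrees of the finite extensions over which it is neutral.

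\begin{definition}
The representation $V$ is \emph{neutral} if all $V$-forms are neutral gerbes. A prime is \emph{critical} if it divides the index of some $V$-form.
\end{definition}

For an abelian gerbe, the order of its class in $\HH^{2}$ divides the index, and the two have the same prime factors \cite[Lemma 5.1]{BVY}. So for diagonalizable $G$ these are the critical primes of \cite{BVY}. Torsors and cohomology of group schemes are taken in the fppf topology.

\subsection*{The structure of $G$}
We can write $G = \Delta \rtimes H$, where $\Delta$ is connected and diagonalizable, and $H = G(K)$ has order prime to $|\Delta|$; see \cite[\S 2]{AOV}. This defines $G$ over $k_{0}$. A reader interested only in finite groups can take $\Delta = 1$.

Write $\Delta = \Delta_{0} \times \Delta_{1}$, where $\Delta_{0} = \Delta^{H}$ and $\Delta_{1}$ is its $H$-stable complement. For every $k_{0}$-scheme $S$ we have $\HH^{1}(H, \Delta(S)) = 0$. Hence every complement to $\Delta_{S}$ in $G_{S}$ is conjugate to $H$ by a unique element of $\Delta_{1}(S)$. It follows that
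\begin{equation}\label{autG}
\uaut G = \Delta_{1} \rtimes A,
\end{equation}
where $A$ is the finite constant group of automorphisms that preserve $H$.

Set $\widehat G = \Hom_{K}(G, \gm)$, and let $D$ be the quotient of $G$ of multiplicative type with character group $\widehat G$. It is the product of $\Delta_{0}$ and the prime-to-$\ell$ part of $H/[H,H]$. The kernels of the maps from $G$ to $D$, $\Delta_{0}$ and $H$ are stable under $\uaut G$. By rigidification \cite[Theorem A.1]{AOV}, a form $\cG$ of $\cB G$ has corresponding quotient gerbes $\overline{\cG}$, $\cD$ and $\cH$. The first is banded by an $F$-form $D_{\cG}$ of $D$.

\begin{definition}
The \emph{period} of $\cG$ is the order of $[\overline{\cG}] \in \HH^{2}(F, D_{\cG})$.
\end{definition}

The period divides the index, because $\overline{\cG}$ is neutral whenever $\cG$ is.

\begin{lemma}\label{section}
The morphism $\cG \to \cD \times \cH$ has a section.
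\end{lemma}

\begin{proof}
Consider pairs consisting of an object of $\cG$ and a complement to the connected part of its automorphism group. Complements are locally conjugate, and the normalizer of $H$ in $G$ is $\Delta_{0} \times H$. So the pairs form a gerbe whose map to $\cD \times \cH$ is an isomorphism on automorphism groups, hence an equivalence.
\end{proof}

We will use the Galois description of the \'etale gerbe $\cH$. The semilinear automorphisms of an object over $F^{\mathrm{s}}$ form an extension of profinite groups
\begin{equation}\label{galois}
1 \longrightarrow H \longrightarrow E \longrightarrow \Gamma_{F} \longrightarrow 1,
\end{equation}
where $\Gamma_{F} = \gal(F^{\mathrm{s}}/F)$, and every such extension comes from a gerbe. The gerbe is neutral if and only if the extension splits. Its vector bundles are the continuous semilinear representations of $E$ over $F^{\mathrm{s}}$. Recall also that every extension of $\Gamma_{F}$ by a finite $\ell$-group splits \cite[I.3.4 and II.2.2]{Serre}.

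\section{A flasque torus}\label{torus}

Let $B = \Hom(\widehat G, \QQ/\ZZ)$, let $\ZZ[B]$ be the free abelian group on the set $B$, and put
\[
\Lambda = \ker(\ZZ[B] \to B), \qquad T = \Lambda \otimes \gm .
\]
Dualizing gives an exact sequence $0 \to \ZZ^{B} \to \widehat T \xrightarrow{\pi} \widehat G \to 0$, that is,
\begin{equation}\label{resolution}
1 \longrightarrow D \longrightarrow T \longrightarrow \gm^{B} \longrightarrow 1 .
\end{equation}
We write $\tau$ for the composite $G \to D \to T$. The next lemma says that \eqref{resolution} is a flasque resolution in the sense of \cite{CTS}.

\begin{lemma}\label{vanishing}
If a finite group $\Gamma$ acts on the group $\widehat G$ and on a set $I$, then $\HH^{1}(\Gamma, \Lambda \otimes \ZZ[I]) = 0$.
\end{lemma}

\begin{proof}
By Shapiro's lemma we may assume that $I$ is a point. The map $\ZZ[B]^{\Gamma} \to B^{\Gamma}$ is surjective and $\HH^{1}(\Gamma, \ZZ[B]) = 0$, so $\HH^{1}(\Gamma, \Lambda) = 0$.
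\end{proof}

The construction is functorial for isomorphisms. So if $G'$ is a group scheme over a stack $\cX$, locally isomorphic to $G$, we get a torus over $\cX$ and a homomorphism from $G'$ to it. We still call these $T$ and $\tau$. The following is a version for stacks of \cite[Theorem 2.2(i)]{CTS}.

\begin{lemma}\label{extension}
Suppose that $\cX$ is smooth and of finite type over a field. Then every $T$-torsor on a dense open substack $\cU$ extends to $\cX$.
\end{lemma}

\begin{proof}
Let $\widetilde{\cX} \to \cX$ be the Galois cover, with group $\Gamma = \aut \widehat G$, that trivializes the character sheaf of the twisted form of $D$. Over $\widetilde{\cX}$ the torus is $\Lambda \otimes \gm$. Pull the torsor back to the inverse image $\widetilde{\cU}$ of $\cU$, and consider its extensions to $\widetilde{\cX}$, the identification over $\widetilde{\cU}$ being part of the data. These have no nontrivial automorphisms.

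On a smooth stack a line bundle extends from any dense open substack, and two extensions differ by a unique divisor supported on the complement. Hence the isomorphism classes of extensions form a torsor under $\Lambda \otimes \ZZ[I]$, where $I$ is the set of prime divisors of $\widetilde{\cX}$ that do not meet $\widetilde{\cU}$. The group $\Gamma$ acts compatibly on this torsor, and has a fixed point by Lemma~\ref{vanishing}. Having no automorphisms, the corresponding extension is $\Gamma$-equivariant, so it descends to $\cX$.
\end{proof}

Suppose that we are also given a homomorphism from $G'$ to the inertia of $\cX$, through which $G'$ acts on itself by conjugation. Then $G'$ acts on each $T$-torsor through a homomorphism $G' \to T$. We say that the torsor has \emph{weight $m$} if this homomorphism is $\tau^{m}$. For a form of $\cB G$ we take $G'$ to be the inertia itself.

\begin{lemma}\label{weight}
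A form $\cG$ of $\cB G$ carries a $T$-torsor of weight $m$ if and only if its period divides $m$.
\end{lemma}

\begin{proof}
Inner automorphisms act trivially on $D$, so $T$ descends to a torus $T_{\cG}$ over the base field $F$. A torsor of weight $m$ is a morphism $\cG \to \cB T_{\cG}$ that induces $\tau^{m}$. Any such morphism factors through $\overline{\cG}$. So one exists if and only if $m[\overline{\cG}]$ maps to $0$ in $\HH^{2}(F, T_{\cG})$. The torus $T_{\cG}/D_{\cG}$ has a permutation lattice of characters, so its $\HH^{1}$ vanishes. Therefore $\HH^{2}(F, D_{\cG}) \to \HH^{2}(F, T_{\cG})$ is injective.
\end{proof}

\section{The normalizer of a representation}\label{normalizer}

Let $n = \dim V$. Let $\cR$ be the stack over $k_{0}$ of pairs $(G', V')$, where $G'$ is a group scheme locally isomorphic to $G$ and $V'$ is a representation of $G'$ on a vector bundle of rank $n$. It is the quotient of the affine scheme $\underline{\Hom}(G, \GL_{n})$ by $\uaut G \times \GL_{n}$, so it is of finite type, with affine diagonal.

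Let $\cN$ be the residual gerbe of $\cR$ at $(G, V)$ \cite[Theorem B.2]{Rydh}. It is an fppf gerbe over a subfield $k \subseteq K$, and $\cN \to \cR$ is a monomorphism. The tautological group $G'$ maps to the inertia of $\cN$ by the homomorphism $\iota$ that lets $g$ act on $G'$ by conjugation and on $V'$ through the representation. So we can speak of weights on $\cN$.

A $V$-form $(\cG, \cV)$ defines a morphism $\cG \to \cR$, by $\xi \mapsto (\uaut \xi, \xi^{*}\cV)$. Since $\cG$ has an fppf cover by the spectrum of a field, this factors through a morphism
\begin{equation}\label{classifying}
\cG \longrightarrow \cN,
\end{equation}
which induces $\iota$ on automorphism groups.

We now describe the torsors on $\cN$ concretely. Choose a finite Galois extension $L/k$ inside $K$ that contains the $|H|$-th roots of $1$, and such that $V$ comes from a representation $V_{L}$ of $G_{L}$. This is possible. If $G$ is \'etale, use that $\cN$ is smooth over $k$, hence has a point over $k^{\mathrm{s}}$. If $G$ is linearly reductive, $V$ is defined over a finite Galois extension of $k_{0}$, which necessarily contains $k$.

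Let $C$ be the algebraic group of automorphisms of the representation $V_{L}$. Let $N$ be the group of triples $(\sigma, \phi, f)$, where $\sigma$ is an automorphism of $L$, $\phi \in A$, and $f$ is a $\sigma$-semilinear, $\phi$-equivariant bijection of $V_{L}$. Here $\sigma$ automatically fixes $k$, since isomorphic objects of $\cN(L)$ have the same image in $\spec k$. The group $N$ contains $C(L)$ and receives the homomorphism $\iota\colon H \to N$. By transport of structure it acts on $C$, on $\widehat G$ and on $T(L) = \Lambda \otimes L^{*}$.

\begin{definition}\label{extends}
Let $m \in \ZZ$. We say that $\tau^{m}$ \emph{extends to $N$} if there exist
\begin{enumerate}[\upshape (a)]
\item an $N$-equivariant homomorphism of algebraic groups $\lambda\colon C \to T$ over $L$, with $\lambda \circ \rho = \tau^{m}$ on the center of $G$, and
\item a crossed homomorphism $u\colon N \to T(L)$, with $u = \lambda$ on $C(L)$ and $u \circ \iota = \tau^{m}$ on $H$.
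\end{enumerate}
These integers $m$ form a subgroup of $\ZZ$ that contains the exponent of $\widehat G$. We denote its positive generator by $e(V)$.
\end{definition}

In characteristic $0$ the group $C(L)$ is dense in $C$, so the conditions on $\lambda$ in (a) follow from (b). This gives the formulation in Theorem~\ref{intro-main}.

\begin{proposition}\label{cocycles}
There is a $T$-torsor of weight $m$ on $\cN$ if and only if $e(V)$ divides $m$.
\end{proposition}

\begin{proof}
The pair $(G_{L}, V_{L})$ defines an fppf cover $\spec L \to \cN$. Over it $T$ is split, so every $T$-torsor becomes trivial. Thus $T$-torsors on $\cN$ are given by $T$-valued cocycles on the groupoid
\[
\spec L \times_{\cN} \spec L = \coprod_{\sigma \in \gal(L/k)} \underline{\mathrm{Isom}}_{L}\bigl(\sigma^{*}(G_{L}, V_{L}), (G_{L}, V_{L})\bigr),
\]
whose set of $L$-points is $N$. By \eqref{autG} this scheme is a disjoint union of pieces indexed by the pairs $(\sigma, \phi)$, and each nonempty piece is a torsor under $C \times \iota(\Delta_{1})$. Each of these has an $L$-point, by the Noether--Deuring theorem.

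So a cocycle amounts to an $N$-equivariant homomorphism $\lambda'\colon C \times \iota(\Delta_{1}) \to T$ together with a crossed homomorphism $u\colon N \to T(L)$ that agrees with $\lambda'$ on $C(L)$. On the piece containing $\nu \in N$, the cocycle is $x\nu \mapsto \lambda'(x)u(\nu)$. The weight is $m$ if and only if $u\iota = \tau^{m}$ on $H$ and $\lambda'\iota = \tau^{m}$ on $\Delta$. Now $\tau$ is trivial on $\Delta_{1}$, and $\Delta_{0}$ is central. So the weight is $m$ exactly when $\lambda'$ is trivial on $\iota(\Delta_{1})$ and $(\lambda'|_{C}, u)$ is as in Definition~\ref{extends}.
\end{proof}

In particular, $e(V)$ does not depend on $L$.

\begin{proposition}\label{algorithm}
If $V$ is given over a number field or a finite field, then $e(V)$ is effectively computable. This applies to all representations of a linearly reductive $G$.
\end{proposition}

\begin{proof}
Take $L$ finite and Galois over $k_{0}$, and so large that the semisimple quotient of $\operatorname{End}_{G}(V_{L})$ is a product of matrix algebras over $L$. The determinants of the factors are then a basis of the character group of $C$. The pairs $(m, \lambda)$ that satisfy (a) form a lattice $\Xi$, defined by explicit linear equations and congruences.

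The subgroup $M = C(L)\,\iota(H)$ is normal in $N$ and acts trivially on $T(L)$. The quotient $\Gamma = N/M$ is finite, and representatives for it can be found by linear algebra. Each $(m, \lambda) \in \Xi$ gives a well-defined $N$-equivariant homomorphism
\[
M \longrightarrow T(L), \qquad c\,\iota(h) \longmapsto \lambda(c)\tau(h)^{m}.
\]
Applying this to a factor set of $N \to \Gamma$ defines a homomorphism $\Xi \to \HH^{2}(\Gamma, \Lambda \otimes L^{*})$. By the inflation--restriction sequence, its kernel consists of the pairs for which $u$ exists. So it is enough to compute this kernel, which is a finite problem if $L$ is finite.

If $L$ is a number field, choose a finite Galois-stable set $\Sigma$ of primes that generates the class group. Enlarge it so that the cocycles attached to a basis of $\Xi$ take values in $\Lambda \otimes \cO_{\Sigma}^{*}$. The quotient $L^{*}/\cO_{\Sigma}^{*}$ is the free abelian group on the primes outside $\Sigma$. By Lemma~\ref{vanishing}, the map
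\[
\HH^{2}(\Gamma, \Lambda \otimes \cO_{\Sigma}^{*}) \longrightarrow \HH^{2}(\Gamma, \Lambda \otimes L^{*})
\]
is therefore injective. The class group and the finitely generated group $\cO_{\Sigma}^{*}$ are computable \cite[\S 5]{Lenstra}, so what remains is linear algebra over $\ZZ$.
\end{proof}

\section{The main theorems}\label{main}

The first theorem holds for all $G$ and $V$ as in Section~\ref{setup}.

\begin{theorem}\label{period}
The period of every $V$-form divides $e(V)$, and there is a $V$-form whose period equals $e(V)$.
\end{theorem}

We say that $G$ \emph{has abelian Sylow subgroups away from $\ell$} if the Sylow $p$-subgroups of $H$ are abelian for all $p \neq \ell$. For such groups the period is the only obstruction.

\begin{theorem}\label{index}
Let $\cG$ be a form of $\cB G$.
\begin{enumerate}[\upshape (1)]
\item Let $p$ be a prime such that $p = \ell$ or the Sylow $p$-subgroups of $H$ are abelian. Then $p$ divides the index of $\cG$ if and only if it divides the period.
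\item If $G$ has abelian Sylow subgroups away from $\ell$, then $\cG$ is neutral if and only if its period is $1$.
\end{enumerate}
\end{theorem}

Putting the two theorems together gives the criterion.

\begin{theorem}\label{criterion}
Every prime divisor of $e(V)$ is critical. A prime as in Theorem~\ref{index}\textup{(1)} is critical if and only if it divides $e(V)$. If $G$ has abelian Sylow subgroups away from $\ell$, then $V$ is neutral if and only if $\tau$ extends to $N$.
\end{theorem}

Next comes the numerical test. We say that $V$ \emph{detects} a subgroup scheme $Q \simeq \mmu_{p}$ of $G$, with $p$ prime, if some nontrivial character of $Q$ occurs in $V$ with multiplicity prime to $p$. This is the case when $p$ does not divide $\dim V - \dim V^{Q}$.

\begin{theorem}\label{easy}
The representation $V$ is neutral in each of the following cases.
\begin{enumerate}[\upshape (1)]
\item For every prime $p$, it detects all the subgroup schemes of $G$ isomorphic to $\mmu_{p}$.
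\item The group $G$ has abelian Sylow subgroups away from $\ell$, and $V$ detects the subgroup schemes of prime order of $\Delta_{0}$ and of $P \cap Z(N_{H}(P))$, for every Sylow $p$-subgroup $P$ of $H$ with $p \neq \ell$.
\end{enumerate}
\end{theorem}

We evaluate $e(V)$ for two families. In both we use the following observation. Suppose that $(G, V)$ has a model over a subfield $k_{1} \subseteq K$, with automorphism group scheme $\mathbf{A}$. Then $\cN_{k_{1}} = \cB\mathbf{A}$. If $T$ is split for this model, the $T$-torsors on $\cN_{k_{1}}$ are given by crossed homomorphisms $\mathbf{A} \to T$ over $k_{1}$.

\begin{corollary}\label{diagonalizable}
Let $G$ be diagonalizable, let $\Omega \subseteq \widehat G$ be the set of characters that occur in $V$, and let $\aut_{V}G$ be the group of automorphisms of $G$ that preserve all multiplicities. Define $\delta\colon \ZZ[\Omega] \to \widehat G$ by $[\chi] \mapsto (\dim V_{\chi})\chi$. The largest period of a $V$-form is the least $m > 0$ such that $m\pi\colon \widehat T \to \widehat G$ factors through $\delta$ by an $\aut_{V}G$-equivariant homomorphism.
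\end{corollary}

\begin{proof}
Use the diagonalizable model over $k_{0}$. Then $\mathbf{A} = C \rtimes \aut_{V}G$, where $C = \prod_{\chi \in \Omega}\GL(V_{\chi})$ contains $\iota(G)$. Every equivariant homomorphism $C \to T$ extends to a crossed homomorphism on the semidirect product. The character group of $C$ is $\ZZ[\Omega]$, and restriction to $G$ is $\delta$. Now apply Proposition~\ref{cocycles} and Theorem~\ref{period}.
\end{proof}

This should be compared with Merkurjev's formula for the period of a generic torsor under a torus \cite{Merkurjev}. For nonabelian groups, determinants no longer account for everything.

\begin{corollary}\label{frobenius}
Let $G = \ZZ/n \rtimes \langle a \rangle$, where $a \in (\ZZ/n)^{*}$ has prime order $p$ and $a - 1$ is a unit. Assume that $np$ is invertible in $K$. Let $U \subseteq (\ZZ/n)^{*}$ be the stabilizer of the isomorphism class of $V|_{\ZZ/n}$. Then $V$ is neutral if and only if one of the following holds.
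\begin{enumerate}[\upshape (a)]
\item Some nontrivial $\chi \in \widehat G$ occurs in $V$ with multiplicity prime to $p$.
\item Some homomorphism $U \to k_{0}(\mmu_{p})^{*}$ is nontrivial on $a$.
\end{enumerate}
In characteristic $0$, condition \textup{(b)} says that $a$ is not a $p$-th power in $U$.
\end{corollary}

\begin{proof}
The prime factors of $n$ are congruent to $1$ modulo $p$, so the Sylow subgroups of $G$ are cyclic. The group $\widehat G$ has order $p$. It is fixed by all automorphisms of $G$, because $\langle a \rangle$ acts faithfully on the cyclic group $[G,G] = \ZZ/n$.

Over $k_{1} = k_{0}(\mmu_{p})$ we use the model $\mmu_{n} \rtimes \langle a \rangle$. Write $V = V_{0} \oplus V_{1}$, where $V_{0}$ is the subspace fixed by $\mmu_{n}$. Since $\langle a \rangle$ permutes the nontrivial characters of $\mmu_{n}$ freely, $V_{1}$ has a basis of $\mmu_{n}$-eigenvectors that is permuted by $U$, compatibly with the action of $a \in U$. This gives a model of $V$ over $k_{1}$. Letting $U$ act trivially on $V_{0}$, we get a homomorphism $j\colon U \to \mathbf{A}(k_{1})$.

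The norm of a torsor of weight $1$ on $\cN_{k_{1}}$ has weight $[k_{1}:k]$, which is prime to $p$. So $e(V) = 1$ if and only if $\cN_{k_{1}}$ has a torsor of weight $1$. As $T$ is split and $\mathbf{A}$ acts trivially on it, this means that some character $\psi$ of $\mathbf{A}$ over $k_{1}$ is nontrivial on $\iota(a)$.

In case (a), take for $\psi$ the determinant on $V_{\chi}$. In case (b), compose the given homomorphism with the natural map $\mathbf{A} \to U$. Conversely, suppose that $\psi$ exists and (a) fails. We have $\iota(a) = j(a)c$, where $c \in C$ acts as $a$ on $V_{0}$ and trivially on $V_{1}$. The group $C$ is geometrically a product of general linear groups, and $c$ has determinant $1$ in each factor. Hence $\psi(c) = 1$, and $\psi \circ j$ satisfies (b).
\end{proof}

\begin{example}
Let $G$ be dihedral of order $10$, with $\ell \neq 2, 5$, and let $V$ be the sum of its two irreducible representations of dimension $2$. Then $U = (\ZZ/5)^{*}$ and $a = -1$. So $V$ is neutral if and only if $\ell \equiv 1 \pmod 4$.
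\end{example}

\section{The proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{period}]
By Proposition~\ref{cocycles} there is a torsor of weight $e(V)$ on $\cN$. Pulling it back along \eqref{classifying} and applying Lemma~\ref{weight} gives the first assertion. For the second we construct a generic $V$-form.

Set $r = |G|$. Let $\cN'$ be the stack of triples $(G', V', R')$, where $(G', V')$ is in $\cN$ and $R'$ is a representation of $G'$ locally isomorphic to $\cO(G')^{\oplus r}$, the sum of $r$ copies of the left regular representation. This is the classifying stack, over $\cN$, of the smooth affine group scheme $C'$ of automorphisms of the representation $\cO(G')^{\oplus r}$. So it is a gerbe of finite type over $k$, with affine diagonal. Since $R'$ is faithful, the natural lift $\iota'$ of $\iota$ embeds $G'$ as a normal subgroup of the inertia of $\cN'$. Let $\cN' \to \cX$ be the rigidification along $G'$ \cite[Theorem A.1]{AOV}.

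The stack $\cX$ is a gerbe over $k$, and $\cX_{L}$ is the classifying stack of an affine group scheme of finite type. Choose a generically free representation of this group, and push it forward along $\cX_{L} \to \cX$. We get a vector bundle whose total space $\cW$ is smooth and irreducible, with trivial stabilizers on a dense open substack. Hence $\cW$ has a dense open subscheme. Let $F$ be its function field.

Set $\cW' = \cW \times_{\cX} \cN'$. This is a vector bundle on $\cN'$, and also a gerbe over $\cW$ with relative inertia $G'$. Let $\cG$ be its fiber over $\spec F$. The inertia of $\cG$ is $G'$, so the tautological bundle $V'$ makes $\cG$ a $V$-form. Let $m$ be its period. We show that $e(V)$ divides $m$.

By Lemma~\ref{weight} there is a torsor of weight $m$ on $\cG$. It spreads out to a dense open substack of $\cW'$, and then extends to $\cW'$ by Lemma~\ref{extension}. The extension has weight $m$: since $G'$ is flat over $\cW$, two homomorphisms $G' \to T$ that agree over $\spec F$ are equal. Restricting to the zero section, we get a torsor of weight $m$ on $\cN'$.

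Pull this torsor back along the section $s\colon \cN \to \cN'$ given by $R' = \cO(G')^{\oplus r}$. We check that the weight is still $m$. For a local section $g$ of $G'$, the automorphism $s(\iota(g))$ acts on each copy of $\cO(G')$ by conjugation, while $\iota'(g)$ acts by left translation. Hence
\[
s(\iota(g)) = \iota'(g)\, c_{1}(g) \cdots c_{r}(g),
\]
where $c_{i}\colon G' \to C'$ is right translation on the $i$-th copy. The group $C'$ acts on the torsor through a homomorphism $\psi\colon C' \to T$. The $c_{i}$ are conjugate under permutations of the copies, so the homomorphisms $\psi c_{i}$ are all equal. Their product is $(\psi c_{1})^{r}$, which is trivial because $r = |G|$. Thus $\cN$ has a torsor of weight $m$, and Proposition~\ref{cocycles} concludes the proof.
\end{proof}

For the other two theorems we need some group theory.

\begin{lemma}\label{sylow}
Let $H$ be a finite normal subgroup of a profinite group $E$, and let $P$ be an abelian Sylow $p$-subgroup of $H$. Then $E$ has a Sylow pro-$p$ subgroup of the form
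\[
S = (P \cap [H,H]) \rtimes S_{1}, \qquad \text{with } S_{1} \cap H = P \cap Z(N_{H}(P)).
\]
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem $N_{H}(P) = P \rtimes Y$, and the complement $Y$ is unique up to conjugacy. Put $P_{1} = C_{P}(Y) = P \cap Z(N_{H}(P))$. By a standard transfer theorem, $P = P_{1} \times (P \cap [H,H])$ \cite[Theorem 7.4.4]{Gorenstein}.

Let $E_{1} \subseteq E$ be the stabilizer of the pair $(P, Y)$. All such pairs are conjugate under $H$, so $E = HE_{1}$. Moreover $E_{1} \cap H = P_{1} \times Y$. A Sylow pro-$p$ subgroup $S_{1}$ of $E_{1}$ therefore meets $H$ in $P_{1}$, normalizes $P$, and maps onto a Sylow subgroup of $E/H$. Take $S = PS_{1}$.
\end{proof}

We quote Shemetkov's complement theorem \cite{Shemetkov} in the form proved by Sambale \cite[Theorem 6]{Sambale}.

\begin{theorem}\label{shemetkov}
Let $M$ be a normal subgroup of a finite group $E$, and let $\Pi$ be a set of primes. Assume that for each $p \in \Pi$ there is a Sylow $p$-subgroup $S$ of $E$ such that $S \cap M$ is abelian and has a complement in $S$. Then there is a subgroup $E_{0} \subseteq E$ such that $E = E_{0}M$ and no prime in $\Pi$ divides $|E_{0} \cap M|$.
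\end{theorem}

\begin{proof}[Proof of Theorem~\ref{index}]
In each part, one implication holds because the period divides the index. Let $E$ be the extension \eqref{galois} attached to $\cH$. Let $\overline E$ be its quotient that is an extension of $\Gamma_{F}$ by the prime-to-$\ell$ part of $H/[H,H]$. If the period is $1$, then $\cD$ is neutral and $\overline E$ splits. By Lemma~\ref{section}, $\cG$ is then neutral over every field over which $\cH$ is.

(1) Suppose that $p$ does not divide the period. By \cite[Lemma 5.1]{BVY}, after an extension of degree prime to $p$ we may assume that the period is $1$. It is enough to show that $E$ splits over a Sylow pro-$p$ subgroup of $\Gamma_{F}$. Indeed, $\cH$ then has a point over the fixed field, hence over a finite extension of degree prime to $p$.

If $p = \ell$, a Sylow subgroup of $E$ is an extension of a Sylow subgroup of $\Gamma_{F}$ by a finite $\ell$-group, so it splits. If $p \neq \ell$, the group $S_{1}$ of Lemma~\ref{sylow} maps isomorphically onto a Sylow subgroup of $\overline E$. Since $\overline E$ splits, some Sylow subgroup of $\overline E$ splits over its image in $\Gamma_{F}$. By conjugacy they all do, and hence so does $S_{1}$.

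(2) Suppose that the period is $1$. Choose an open normal subgroup $E^{*} \subseteq E$ with $E^{*} \cap H = 1$. By Lemma~\ref{sylow}, Theorem~\ref{shemetkov} applies to the normal subgroup $[H,H]$ of $E/E^{*}$, with $\Pi$ the set of all primes other than $\ell$. Taking inverse images, we get an open subgroup $E_{0} \subseteq E$ such that $E = E_{0}[H,H]$ and $E_{0} \cap [H,H]$ is an $\ell$-group. Then $E_{0} \to \overline E$ is surjective, and its kernel is a finite $\ell$-group. So a section $\Gamma_{F} \to \overline E$ lifts to $E_{0}$, and $E$ splits.
\end{proof}

\begin{remark}
Theorem~\ref{index}(2), and with it the criterion for neutrality, also holds whenever $[H,H]$ embeds in $\aut H$ as a subgroup with a complement. One takes for $E_{0}$ the inverse image of that complement.
\end{remark}

\begin{lemma}\label{lines}
Let $\cP$ be a form of $\cB P$ over a field $F$ such that $\Gamma_{F}$ is a pro-$p$ group. Assume that $P$ is a $p$-group if $p \neq \ell$, and is connected and diagonalizable if $p = \ell$. If $\cP$ carries a vector bundle whose fiber detects every $\mmu_{p} \subseteq P$, then $P$ is abelian and $\cP$ is neutral.
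\end{lemma}

\begin{proof}
Let $P_{0}$ be the subgroup of the inertia that acts trivially on all line bundles on $\cP$, and suppose that $P_{0} \neq 1$. Then $P_{0}$ contains a central subgroup isomorphic to $\mmu_{p}$ over all of $\cP$. Indeed, if $p \neq \ell$, the extension \eqref{galois} attached to $\cP$ is a pro-$p$ group, so its center meets the finite normal subgroup $P_{0}$ nontrivially; also $F$ contains the $p$-th roots of $1$. If $p = \ell$, the Galois module of characters of $P_{0}$ has a quotient $\ZZ/p$ with trivial action.

The vector bundle splits into eigenbundles for this $\mmu_{p}$. By hypothesis $\mmu_{p}$ acts nontrivially on the determinant of one of them, a contradiction. So $P_{0} = 1$, and there is a faithful morphism $\cP \to \cB\gm^{s}$ for some $s$.

We finish as in \cite[Lemma 7.1]{BVY}. The gerbe $\cP$ is banded by a subgroup $P \subseteq \gm^{s}$, and its class maps to $0$ in $\HH^{2}(F, \gm^{s})$. Since $\gm^{s}/P$ is a split torus, the class is $0$.
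\end{proof}

\begin{proof}[Proof of Theorem~\ref{easy}]
Let $(\cG, \cV)$ be a $V$-form over $F$, and $p$ a prime. We show that $p$ does not divide the index. For this we may pass to finite extensions of degree prime to $p$, and to filtered unions of these.

Suppose that $p \neq \ell$. We may assume that $\cD$ is neutral, as its period is prime to $p$, and that $\Gamma_{F}$ is a pro-$p$ group. Lemma~\ref{section} gives a faithful morphism $\cH \to \cG$. In case (1), let $\cP \to \cH$ be the gerbe defined by a Sylow pro-$p$ subgroup of $E$. In case (2), let it be the gerbe defined by the group $S_{1}$ of Lemma~\ref{sylow}. Lemma~\ref{lines} applies to the pullback of $\cV$, so $\cP$ and $\cG$ are neutral. In case (1) it also shows that the Sylow $p$-subgroups of $H$ are abelian.

Suppose that $p = \ell$. The period of $\cH$ is prime to $\ell$, so by Theorem~\ref{index}(1) we may assume that $\cH$ is neutral. We may also assume that $\Gamma_{F}$ is a pro-$p$ group. We get a faithful morphism $\cD \to \cG$, and apply Lemma~\ref{lines} to $\cD$.

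So the index of $\cG$ is $1$, and hence so is its period. In both cases $G$ has abelian Sylow subgroups away from $\ell$. By Theorem~\ref{index}(2), $\cG$ is neutral.
\end{proof}

\section{Nonabelian Sylow subgroups}\label{limits}

In this section $\ell = 0$. Let $G$ be the Heisenberg group $\FF_{p}^{n} \times \FF_{p}^{n} \times \FF_{p}$, with product
\[
(x, y, z)(x', y', z') = (x + x',\ y + y',\ z + z' + x \cdot y'),
\]
and let $Z = [G,G]$ be its center. Let $\Theta$ be an irreducible representation of dimension $p^{n}$. It is defined over $\QQ(\mmu_{p})$, and it identifies $Z$ with $\mmu_{p}$. Given positive integers $d$ and $d_{\chi}$, set
\[
V = \Theta^{\oplus d} \oplus W, \qquad W = \bigoplus_{\chi \in \widehat G} \chi^{\oplus d_{\chi}} .
\]

\begin{proposition}\label{heisenberg}
Assume that the $d_{\chi}$ are distinct. Then $e(V) = 1$. The representation $V$ is neutral if and only if, over every field containing $\QQ(\mmu_{p})$, every central simple algebra of degree $d$ and exponent dividing $p$ is Brauer equivalent to a product of $n$ cyclic algebras of degree $p$.
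\end{proposition}

\begin{proof}
A $V$-form over $F$ is an extension $E$ of $\Gamma_{F}$ by $G$ that acts semilinearly on $V_{\overline F}$. Suppose that $\gamma \in E$ raises the $p$-th roots of $1$ to the power $t$. Since the $d_{\chi}$ are distinct, $\gamma$ preserves each $V_{\chi}$. So it acts on $G/Z$ as $t$, and hence on $Z = [G,G]$ as $t^{2}$. It also preserves $\Theta^{\oplus d}$, so it acts on $Z$ as $t$. Thus $t = 1$.

It follows that $F \supseteq \QQ(\mmu_{p})$, and that $E$ acts trivially on $Z$ and $G/Z$, hence on $G$ by inner automorphisms. So $E$ is the central product of $G$ and its centralizer $E_{0}$. The latter is a central extension of $\Gamma_{F}$ by $Z$, with a class $\beta \in \HH^{2}(F, \mmu_{p}) \subseteq \operatorname{Br}F$. In particular $E/Z = G/Z \times \Gamma_{F}$, and the period is $1$. By Theorem~\ref{period}, $e(V) = 1$.

The space $M = \Hom_{G}(\Theta, V_{\overline F})$ is a semilinear representation of $E_{0}$ of dimension $d$, on which $Z = \mmu_{p}$ acts by its tautological character. Such a representation exists if and only if $\beta$ is the class of an algebra of degree $d$. Conversely, each such $\beta$ arises in this way, from the $V$-form $(\Theta \otimes M) \oplus W_{\overline F}$.

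As a central extension of $G/Z \times \Gamma_{F}$ by $Z$, the group $E$ has class $\sum_{i} x_{i} \cup y_{i} + \beta$. Hence $E \to \Gamma_{F}$ splits if and only if $-\beta = \sum_{i=1}^{n} a_{i} \cup b_{i}$ for some $a_{i}, b_{i} \in \HH^{1}(F, \ZZ/p)$. These cup products are the classes of the cyclic algebras of degree $p$.
\end{proof}

Take $n = 1$. For $d = p^{2}$ the representation is not neutral, because a product of two generic cyclic algebras has index $p^{2}$. So the hypothesis on Sylow subgroups cannot be dropped from Theorem~\ref{criterion}. For $d = p$, neutrality is Albert's cyclicity problem over fields containing $\QQ(\mmu_{p})$. Its answer is classically positive for $p \leq 3$, and a recent preprint of Belmans and Van den Bergh \cite{BVdB} settles $p = 5$.

Even the absence of critical primes does not imply neutrality for these groups. The extension used below is of the kind found in \cite[Beispiel I.18.7]{Huppert} and \cite{Florence}.

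\begin{example}
Let $p$ be odd, $n = 1$ and $d = p$. Choose the multiplicities so that $d_{\chi} = d_{\chi'}$ exactly when $\chi' = \pm\chi$. In a $V$-form, $E$ acts on the set of the $V_{\chi}$ through $\{\pm 1\}$. So the proof above applies after an extension of degree at most $2$. An algebra of degree $p$ becomes cyclic over an extension of degree prime to $p$, so $p$ is not critical. By Theorem~\ref{criterion} no other prime is critical.

Yet $V$ is not neutral. Let $s$ be the automorphism $(x,y,z) \mapsto (-x,-y,z)$. Over $\CC$, both $\Theta$ and $W$ extend to $G \rtimes \langle s \rangle$. The central product of this group with a second copy $\langle a, b \rangle$ of $G$ acts on $(\Theta \otimes \Theta) \oplus W$, extending the action of $G$ on $V$. Its quotient by $G$ is abelian, generated by $sa$ and $b$. Map the two generators of the absolute Galois group $\widehat{\ZZ}^{2}$ of $\CC((t_{1}))((t_{2}))$ to these elements; by pullback we get a $V$-form. A splitting would give $g, g' \in G$ such that $gsa$ and $g'b$ commute. Reducing modulo $Z$ forces $g' \in Z$. But then their commutator is $[a,b] \neq 1$.
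\end{example}

\section{Geometric applications}\label{applications}

We keep the conventions of \cite[\S 8]{BVY}. An object over the algebraic closure $K$ of a base field has a residual gerbe, which lives over its field of moduli and is assumed to be finite. Suppose that the automorphism group scheme $G$ is \'etale or linearly reductive. A vector bundle on the residual gerbe makes it a $V$-form, where $V$ is the fiber.

By Theorem~\ref{period}, the period of the residual gerbe divides $e(V)$ for every such bundle. If $G$ has abelian Sylow subgroups away from $\ell$, and these integers have no common factor, then Theorem~\ref{index} gives a model over the field of moduli. We spell out two consequences of Theorem~\ref{easy}. For cyclic automorphism groups they are \cite[Theorems 8.1 and 8.2]{BVY}.

\begin{theorem}\label{pointed}
Let $X$ be a proper variety over $K$ with a smooth point $x_{0}$. Assume that $G = \uaut(X, x_{0})$ is finite, and is \'etale or linearly reductive. Suppose that for every prime $p$ and every subgroup scheme $Q \simeq \mmu_{p}$ of $G$, the codimension of $X^{Q}$ at $x_{0}$ is prime to $p$. Then $(X, x_{0})$ has a model over its field of moduli.
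\end{theorem}

\begin{proof}
The normal bundle of the marked point makes the residual gerbe a $V$-form, where $V$ is the tangent space at $x_{0}$. As $Q$ is linearly reductive, $X^{Q}$ is smooth at $x_{0}$, of codimension $\dim V - \dim V^{Q}$. Apply Theorem~\ref{easy}(1).
\end{proof}

\begin{theorem}\label{curves}
Let $X$ be a smooth projective curve over $K$ of genus at least $2$. Suppose that $g(X) - g(X/Q)$ is prime to $p$ for every subgroup $Q \subseteq \aut X$ of prime order $p \neq \ell$. Then $X$ has a model over its field of moduli.

If $\aut X$ has abelian Sylow subgroups away from $\ell$, it is enough to consider those $Q$ that are central in the normalizer of a Sylow $p$-subgroup.
\end{theorem}

\begin{proof}
The Hodge bundle makes the residual gerbe a $V$-form, with $V = \HH^{0}(X, \Omega_{X})$. Since $|Q|$ is invertible in $K$, we have $\dim V - \dim V^{Q} = g(X) - g(X/Q)$. The two assertions follow from the two cases of Theorem~\ref{easy}.
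\end{proof}

\begin{thebibliography}{BVdB26}

\bibitem[AOV08]{AOV} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091.

\bibitem[BVdB26]{BVdB} P.~Belmans and M.~Van den Bergh, \emph{Division algebras of degree 5 are cyclic}, arXiv:2612.05994.

\bibitem[Bre]{plane} G.~Bresciani, \emph{The field of moduli of plane curves}. The result cited is restated in \cite[\S 2]{BY}.

\bibitem[BV24]{BV} G.~Bresciani and A.~Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, Compos. Math. \textbf{160} (2024); arXiv:2210.04789.

\bibitem[BVY26]{BVY} G.~Bresciani, A.~Vistoli and T.~Yang, \emph{Neutral representations of finite diagonalizable group schemes and fields of moduli}, arXiv:2603.21702.

\bibitem[BY26]{BY} G.~Bresciani and T.~Yang, \emph{Neutral representations in dimension $\leq 3$ and fields of moduli}, arXiv:2604.08773.

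\bibitem[CTS87]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[Flo04]{Florence} M.~Florence, \emph{Z\'ero-cycles de degr\'e un sur les espaces homog\`enes}, Int. Math. Res. Not. (2004), 2897--2914.

\bibitem[Gor80]{Gorenstein} D.~Gorenstein, \emph{Finite groups}, second edition, Chelsea, 1980.

\bibitem[Hup67]{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Len92]{Lenstra} H.~W.~Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. \textbf{26} (1992), 211--244.

\bibitem[Mer10]{Merkurjev} A.~Merkurjev, \emph{Periods of principal homogeneous spaces of algebraic tori}, Vestnik St. Petersburg Univ. Math. \textbf{43} (2010).

\bibitem[MS24]{MS} A.~Merkurjev and F.~Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^{2}$}, arXiv:2410.12560.

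\bibitem[Ryd11]{Rydh} D.~Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{331} (2011), 194--223.

\bibitem[Sam23]{Sambale} B.~Sambale, \emph{On the converse of Gasch\"utz' complement theorem}, J. Group Theory \textbf{26} (2023). We cite the revised version, arXiv:2303.00254.

\bibitem[Ser97]{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[She70]{Shemetkov} L.~A.~Shemetkov, \emph{On the existence of $\Pi$-complements to normal subgroups of finite groups}, Dokl. Akad. Nauk SSSR \textbf{195} (1970), 50--52.

\bibitem[Yan26]{Yang} T.~Yang, \emph{Essential dimension and faithful rank of finite $p$-gerbes}, arXiv:2609.01932.

\end{thebibliography}

\end{document}
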